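\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Min}{Min}
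\DeclareMathOperator{\divisor}{div}

\begin{document}

\title{Multiplier ideals of binomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the multiplier ideals of an arbitrary binomial ideal on a normal affine toric variety, and so for monomial curves in every dimension. It imposes one valuative inequality for each admissible vertex of finitely many explicit polyhedra. These valuations form the smallest set that works for all torus invariant boundaries. On affine space with no boundary, one of them contributes a jumping number exactly when an explicit variety has positive geometric genus. For monomial space curves the contributing valuations suffice, which gives the irredundant form of Thompson's formula. For monomial curves in $\A^4$ they need not suffice.
\end{abstract}

\maketitle

\section{Introduction}

A multiplier ideal is cut out by finitely many valuative inequalities, but one can seldom name the valuations or say which of them are needed. Howald~\cite{Howald} and Blickle~\cite{Blickle} treated monomial ideals. Thompson~\cite{T1} showed that the multiplier ideals of a monomial space curve are given by a symbolic power, the multiplier ideal of the term ideal, and a list of auxiliary valuations. He later shortened that list to at most two~\cite{T2}. Shibuta \& Takagi~\cite{ShT} computed the log canonical thresholds of two classes of binomial ideals, and Blanco \& Encinas~\cite{BE} gave a procedure for all of them. Recently, Shibuta~\cite{Shibuta} gave an algorithm for the multiplier ideals of a polynomial ideal $I$ generated by differences of monomials. It writes them as finite sums of powers of $I$ times mixed multiplier ideals of the generators.

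We give a formula of Thompson's kind for every binomial ideal, and we determine which of its conditions are needed. We begin with the definition.

Let $\sigma\subseteq\R^n$ be a strongly convex rational polyhedral cone, let $R=\C[\sigma^\vee\cap\Z^n]$, and let $X=\Spec R$, with torus $T$ and reduced boundary $\partial X$. For $\theta\in\Q^n$ put $\Delta_\theta=\partial X-\divisor(x^\theta)$. These are the invariant $\Q$-divisors $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier.

\begin{defn}
Suppose $\Delta_\theta$ is effective. Let $I\subsetneq R$ be a nonzero ideal and let $\mu:Y\to X$ be a log resolution of $I$ and $\Delta_\theta$, with $I\cdot\cO_Y=\cO_Y(-F)$. For $\lambda>0$, the \emph{multiplier ideal} is
\[
  \J_\theta(I^\lambda)=\mu_*\cO_Y\bigl(K_Y-\lfloor\mu^*(K_X+\Delta_\theta)+\lambda F\rfloor\bigr).
\]
\end{defn}

Setting $\lambda=0$ gives the ideal $\J_\theta$ spanned by the $x^m$ with $m+\theta\in\interior\sigma^\vee$; see~\cite{Blickle}. The \emph{ordinary case} is $\sigma=\R^n_{\geq0}$ and $\theta=\one=(1,\dots,1)$. There $X=\A^n$, $\Delta_\theta=0$, $\J_\theta=R$, and we write $\J(I^\lambda)$.

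By a divisorial valuation we mean a positive rational multiple of $\ord_E$, for a prime divisor $E$ over $X$. Write $A_\theta(\nu)$ for the log discrepancy of $\nu$ with respect to $(X,\Delta_\theta)$. Then $f\in\J_\theta(I^\lambda)$ if and only if
\begin{equation}\label{valuative}
  \nu(f)+A_\theta(\nu)>\lambda\,\nu(I)
\end{equation}
for every divisorial $\nu$. The \emph{weight} of $\nu$ is the vector $w\in\sigma$ with $\nu(x^m)=\pair wm$ for all $m$. We have $A_\theta(\nu)=A_0(\nu)+\pair w\theta$.

Now let $I=(f_1,\dots,f_s)$ with $f_i=x^{a_i}-c_ix^{b_i}$. Either $a_i\neq b_i$ and $c_i\in\C^*$, or $f_i$ is a monomial and we take $b_i=a_i$, $c_i=0$. Put
\[
  u_i=a_i-b_i,\qquad h_i(w)=\min(\pair w{a_i},\pair w{b_i}).
\]
For $\xi\in T$, let $S_\xi=\{i\mid f_i(\xi)=0\}$. Call $B\subseteq S_\xi$ \emph{independent} if the $u_i$, $i\in B$, are linearly independent; the empty set is allowed. Define a convex function and a rational polyhedron by
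\begin{align*}
  \phi_\xi(w)&=\max\Bigl\{\,\sum_{i\in B}(1-h_i(w))\Bigm|B\subseteq S_\xi\text{ independent}\Bigr\},\\
  Q_\xi&=\{(w,r)\in\sigma\times\R\mid r\geq\phi_\xi(w),\ h_i(w)\geq1\text{ for all }i\notin S_\xi\}.
\end{align*}
A set $B$ attaining the maximum is \emph{optimal}. A pair $(w,\xi)\in\sigma\times T$ is \emph{admissible} if $i\in S_\xi$ and $\pair w{u_i}=0$ whenever $h_i(w)<1$. This says that $I$ vanishes to order at least one along the arc $t\mapsto\xi t^w$.

An admissible pair with $w$ rational defines a valuation, as follows. Choose an optimal $B$ with $h_i(w)<1$ for all $i\in B$. Let $M_B=\Z^n\cap\sum_{i\in B}\Q u_i$ and choose a splitting $\Z^n=M_B\oplus M'$. For each $f_i$ that is not a monomial, put $z_i=x^{u_i}/c_i-1$. Expand a Laurent polynomial $f$ by replacing $x^m$, for $m=\sum_{i\in B}q_iu_i\in M_B$, with the power series $\xi^m\prod_{i\in B}(1+z_i)^{q_i}$. This gives $f=\sum f_{m,\alpha}x^mz^\alpha$ with $m\in M'$ and $\alpha\in\N^B$. Set
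\begin{equation}\label{nu}
  \nu_{w,\xi}(f)=\min\Bigl\{\pair wm+\sum_{i\in B}\alpha_i(1-h_i(w))\Bigm|f_{m,\alpha}\neq0\Bigr\}.
\end{equation}
The terms attaining the minimum make up the \emph{initial form} of $f$, an element of $\C[M'][z]$. In the ordinary case, for $\nu=\nu_{w,\xi}$, let $\Phi_\nu$ be the map on $\Spec\C[M'][z]$ whose coordinates are the initial forms of the $f_i$ with $\nu(f_i)=1$ and of the $x_j$ with $w_j=0$.

A \emph{layer} is a connected component of the zero locus in $T$ of a subset, possibly empty, of the $f_i$. Fix a finite set $\Xi\subseteq T$ that meets every layer, and let
\[
  V=\{\nu_{w,\xi}\mid\xi\in\Xi,\ (w,\phi_\xi(w))\text{ a vertex of }Q_\xi,\ (w,\xi)\text{ admissible}\}.
\]

\begin{main}
Let $I\subsetneq R$ be any nonzero binomial ideal.
\begin{itemize}
\item[(1)] For every effective $\Delta_\theta$ and every $\lambda>0$,
\[
  \J_\theta(I^\lambda)=\J_\theta\cap\bigcap_{\nu_{w,\xi}\in V}\{f\mid\nu_{w,\xi}(f)>\lambda-\pair w\theta-\phi_\xi(w)\}.
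\]
\item[(2)] Any set of divisorial valuations whose inequalities \eqref{valuative} cut $\J_\theta(I^\lambda)$ out of $\J_\theta$ for all such $\theta$ and $\lambda$ contains a multiple of every member of $V$. In particular, $V$ does not depend on the generators or on $\Xi$.
\item[(3)] In the ordinary case, the divisors that contribute a jumping number are exactly those of the $\nu\in V$ for which the general fiber of $\Phi_\nu$ has positive geometric genus. The Rees valuations of $I$ are, up to scale, the $\nu\in V$ for which this fiber is finite.
\end{itemize}
\end{main}

Here a general fiber lies over a general point of the image, its genus is that of a smooth projective model of a component, and a point has genus one.

One would like to have (2) in the ordinary case alone, with $V$ replaced by its contributing members. We prove this for monomial curves in $\A^3$ (Theorem~\ref{space}) and disprove it for monomial curves in $\A^4$ (Theorem~\ref{four}).

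Section~2 collects what we need about valuations and proves a genus criterion that holds for any polynomial ideal. Section~3 proves the Main Theorem, and Section~4 treats monomial curves.

\section{On the valuations that determine multiplier ideals}

In this section $I=(f_1,\dots,f_s)$ need not be binomial. Let $\Val(I)$ be the set of divisorial valuations with $\nu(I)=1$. For $0\neq f\in\J_\theta$, put
\[
  \ell_f(\nu)=\nu(f)+A_\theta(\nu).
\]
This function attains a positive minimum on $\Val(I)$, at a divisor of a log resolution. Let $\Min(f)\subseteq\Val(I)$ be the set where the minimum is attained. By \eqref{valuative}, $f\in\J_\theta(I^\lambda)$ exactly when $\lambda<\min\ell_f$. Hence the inequalities given by a set $N\subseteq\Val(I)$ cut $\J_\theta(I^\lambda)$ out of $\J_\theta$ for every $\lambda$ if and only if
\begin{equation}\label{hit}
  N\cap\Min(f)\neq\emptyset\quad\text{for all }0\neq f\in\J_\theta.
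\end{equation}
We then say that $N$ \emph{determines} these ideals.

We will use the following standard facts about monomial valuations. Here $A_U$ denotes log discrepancy over $U$ with no boundary.

\begin{lem}[{see \cite[Sections 3--5]{JM}}]\label{monomial}
Let $y_1,\dots,y_k$ be regular functions with everywhere independent differentials on a smooth affine variety $U$, and let $W$ be a component of their zero locus. For $0\neq\beta\in\Q_{\geq0}^k$, let $\nu_\beta$ be the monomial valuation at the generic point of $W$ with $\nu_\beta(y_j)=\beta_j$.
\begin{itemize}
\item[(1)] The valuation $\nu_\beta$ is divisorial and $A_U(\nu_\beta)=\sum\beta_j$. It is unchanged if we discard the $y_j$ with $\beta_j=0$ and enlarge $W$ accordingly.
\item[(2)] Let $\nu$ be divisorial, with center contained in $W$ and $\nu(y_j)\geq\beta_j$ for all $j$. Then $\nu\geq\nu_\beta$ on $\cO(U)$. Moreover $A_U(\nu)\geq\sum\beta_j$, with equality only if $\nu=\nu_\beta$.
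\end{itemize}
\end{lem}

For the rest of this section we are in the ordinary case. Fix $\nu\in\Val(I)$ and a projective log resolution $\mu:Y\to\A^n$ of $I$ on which $\nu=\frac1d\ord_E$. Write
\[
  F=dE+F',\qquad L_\lambda=K_{Y/\A^n}-\lfloor\lambda F\rfloor.
\]
Following Smith \& Thompson~\cite{SmT}, we say that $\nu$ \emph{contributes} (a jumping number) if $H^0(Y,L_\lambda)\neq H^0(Y,L_\lambda+E)$ for some $\lambda\in\frac1d\Z_{>0}$. The use of local vanishing in the next lemma comes from \cite{SmT}; see also Tucker~\cite{Tucker} and Baumers \& Veys~\cite{BV}.

\begin{lem}\label{contribute}
The following are equivalent.
\begin{itemize}
\item[(a)] $\nu$ contributes.
\item[(b)] $H^0(E,\omega_E(-\lfloor\lambda F\rfloor))\neq0$ for some $\lambda\in\frac1d\Z_{>0}$.
\item[(c)] $\Min(f)=\{\nu\}$ for some $f$.
\item[(d)] $\Min(f)$ is finite and contains $\nu$ for some $f$.
\end{itemize}
\end{lem}

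\begin{proof}
Local vanishing \cite[Theorem 9.4.1]{Laz} gives $H^1(Y,L_\lambda)=0$. So (a) and (b) are equivalent by adjunction.

Suppose $f$ is a section of $L_\lambda+E$ but not of $L_\lambda$. Then $f\in R$, because $L_\lambda+E\leq K_{Y/\A^n}$, and $\ell_f(\nu)=\lambda$. For any other $\nu'\in\Val(I)$,
\[
  \ell_f(\nu')-\lambda\geq A_Y(\nu')-\nu'(E+\{\lambda F\})>0,
\]
since $E+\{\lambda F\}$ has simple normal crossings and only $E$ has coefficient one. This gives (c). Conversely, the $f$ in (c) is such a section for $\lambda=\ell_f(\nu)$. In particular (a) and (b) do not depend on $Y$.

It remains to derive (b) from (d). Choose $Y$ so that it also resolves $f$ and carries all members of $\Min(f)$. Let $G$ be the sum of their divisors, and let $\lambda=\min\ell_f$. The components of $G$ are disjoint, since otherwise the monomial valuations along an intersection would give infinitely many members of $\Min(f)$. Now $f$ is a section of $L_\lambda+G$ that does not vanish identically on $E$. Restricting it to $E$ gives (b).
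\end{proof}

Let $K_\nu$ be the fraction field of the associated graded ring of $R$ with respect to $\nu$. Let $k_\nu\subseteq K_\nu$ be generated over $\C$ by the initial forms of the $f_i$ with $\nu(f_i)=1$ and of the $x_j$ with $\nu(x_j)=0$. Let $p_g(\nu)=\dim_{k_\nu}H^0(S,\omega_S)$, where $S$ is a smooth projective $k_\nu$-variety with function field $K_\nu$. For hypersurfaces, the link between multiplier ideals and the cyclic covers used below is familiar from Budur~\cite{Budur}. That Rees valuations are needed is known; see H\"ubl \& Swanson~\cite{HS}.

\begin{thm}\label{genus}
The valuation $\nu$ contributes if and only if $p_g(\nu)>0$. It is a multiple of a Rees valuation of $I$ if and only if $K_\nu/k_\nu$ is finite, and then it contributes.
\end{thm}

\begin{proof}
Let $W$ be the image of $E$ in the blowup of $I$, let $\psi:E\to W$ be the induced map, and let $E_\eta$ be its generic fiber. This fiber is smooth and projective over $k=\C(W)$. We have $\cO_E(-F)=\psi^*\cO_W(1)$, and $\cO_W(1)$ is ample.

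Write $\lambda=e/d+m$ with integers $0\leq e<d$ and $m\geq0$. The group in Lemma~\ref{contribute}(b) is the space of sections of the $m$-th twist of the torsion-free sheaf $\psi_*\bigl(\omega_E(-\lfloor eF/d\rfloor)\bigr)$. Some twist has a nonzero section exactly when this sheaf has a nonzero generic stalk. So $\nu$ contributes if and only if
\begin{equation}\label{sum}
  \bigoplus_{e=0}^{d-1}H^0\bigl(E_\eta,\omega_{E_\eta}\otimes\cL^e(-\lfloor eF'/d\rfloor)\bigr)\neq0,
  \qquad\text{where }\cL=\cO_Y(-E)|_{E_\eta}.
\end{equation}

Number the generators so that $\nu(f_1)=1$. Then $f_1$ generates $\cO_Y(-F)$ along $E_\eta$. It therefore induces a section of $\cL^d$ with divisor $F'|_{E_\eta}$, whose support has simple normal crossings. Let $\widetilde E$ be a desingularization of the cyclic cover obtained by taking a $d$-th root of this section. By \cite[\S3]{EV} and duality, the sum in \eqref{sum} is $H^0(\widetilde E,\omega_{\widetilde E})$.

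Let $\varpi$ be the initial form of a local equation of $E$. Then $K_\nu=\C(E)(\varpi)$, and the initial form of $f_1$ is $g=\alpha\varpi^d$ with $\alpha\in\C(E)$. The cover $\widetilde E$ is given birationally by $y^d=\alpha$. The field $k$ is generated by the residues of the $x_j$ and of the $f_i/f_1$, so $k_\nu=k(g)$. After extending scalars to $k(g^{1/d})$, the substitution $y=g^{1/d}/\varpi$ identifies $S$ birationally with $\widetilde E$. Hence the sum in \eqref{sum} has dimension $p_g(\nu)$ over $k$.

Finally, $\ord_E$ is a Rees valuation exactly when $\dim W=n-1$, that is, when $k(g)$ has transcendence degree $n$. In that case $p_g(\nu)=[K_\nu:k_\nu]>0$.
\end{proof}

\section{The formula for binomial ideals}

We return to the notation of the introduction. Toric modifications turn binomials into products of monomials and smooth equations. This idea underlies Gonz\'alez P\'erez \& Teissier~\cite{GT} as well as \cite{T1,T2,BE,Shibuta}, and Blanco \& Encinas use it to reduce the log canonical threshold to a minimum over the rays of a fan. We will need only the toric chart of one ray at a time. We first replace an arbitrary valuation by some $\nu_{w,\xi}$, and then move $w$ to a vertex. Last, we show that every vertex is needed.

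\begin{lem}\label{exchange}
Suppose $h_j(w)\geq1$ for all $j\notin S_\xi$, and let $B$ be optimal. Then $h_i(w)\leq1$ for all $i\in B$. If $h_j(w)<1$, then $u_j$ is a linear combination of the $u_i$ with $i\in B$ and $h_i(w)\leq h_j(w)$.
\end{lem}

\begin{proof}
Deleting an index with $h_i(w)>1$ would increase the sum. Let $j\notin B$ have $h_j(w)<1$, so that $j\in S_\xi$. Adjoining $j$ would increase the sum, so $u_j$ lies in the span of the $u_i$, $i\in B$. If $u_i$ occurs in $u_j$, then exchanging $i$ for $j$ preserves independence. Hence $h_i(w)\leq h_j(w)$.
\end{proof}

\begin{lem}\label{construct}
Let $(w,\xi)$ be admissible with $w$ rational. Let $Z$ be the layer through $\xi$ defined by the $f_j$ with $h_j(w)<1$. Formula \eqref{nu}, applied with any optimal $B$ such that $w\perp M_B$, defines a divisorial valuation that depends only on $w$ and $Z$. It has weight $w$, and
\[
  \nu_{w,\xi}(I)\geq1,\qquad A_0(\nu_{w,\xi})=\phi_\xi(w).
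\]
Moreover, $V\subseteq\Val(I)$.
\end{lem}

\begin{proof}
Let $U\to X$ be the toric variety of the cone $\R_{\geq0}w$. Then $U=\A^1\times T'$, where $T'=\Spec\C[w^\perp\cap\Z^n]$. The coordinate on $\A^1$ can be taken to be $t=x^{m_0}$ with $m_0\in M'$. (If $w=0$, then $U=T'=T$ and $t$ is to be omitted throughout.) For valuations with a center on $U$,
\begin{equation}\label{crepant}
  A_0(\nu)=A_U(\nu)-\nu(t).
\end{equation}
We have $Z=\C^*\times Z'$ with $Z'\subseteq T'$. Put $W=\{0\}\times Z'$.

The functions $t$ and $z_i$, $i\in B$, have independent differentials on $U$, and the series used in \eqref{nu} is the expansion in these functions. So \eqref{nu} is the monomial valuation with values $\pair w{m_0}$ and $1-h_i(w)$. Let $B^\circ=\{i\in B\mid h_i(w)<1\}$. By Lemma~\ref{exchange}, the $u_i$ with $i\in B^\circ$ span the same space as all the $u_j$ with $h_j(w)<1$. After discarding the functions of value zero, we therefore obtain a monomial valuation at the generic point of $W$. It is nontrivial, because $B^\circ\neq\emptyset$ when $w=0$. Its weight is $w$, and Lemma~\ref{monomial}(1) and \eqref{crepant} give $A_0(\nu_{w,\xi})=\phi_\xi(w)$.

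If $h_j(w)\geq1$, then $\nu_{w,\xi}(f_j)\geq1$. If $h_j(w)<1$, then Lemma~\ref{exchange} gives an expansion $1+z_j=\prod(1+z_i)^{q_i}$ involving only indices with $h_i(w)\leq h_j(w)$. Thus
\begin{equation}\label{zj}
  \nu_{w,\xi}(z_j)\geq1-h_j(w),
\end{equation}
and again $f_j=c_jx^{b_j}z_j$ has value at least one.

Two choices of $\xi$, $B$ and $M'$ with the same $w$ and $Z$ give valuations of weight $w$ and center $W$ that both satisfy \eqref{zj}. By Lemma~\ref{monomial}(2) each dominates the other, so they are equal.

Finally, suppose $(w,\phi_\xi(w))$ is a vertex. If $B^\circ\neq\emptyset$, then $\nu_{w,\xi}(f_i)=1$ for $i\in B^\circ$. Otherwise $\nu_{w,\xi}$ is the toric valuation $\ord_w$, and its value on $I$ is $\min_ih_i(w)$. If this exceeded one, then $((1\pm\varepsilon)w,0)$ would lie in $Q_\xi$ for small $\varepsilon$, and $(w,0)$ would not be a vertex.
\end{proof}

\begin{lem}\label{retract}
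Let $\nu\in\Val(I)$ have weight $w$. There is $\xi\in\Xi$ such that $(w,\xi)$ is admissible, $\nu\geq\nu_{w,\xi}$ on $R$, and $A_0(\nu)\geq\phi_\xi(w)$. The last inequality is strict unless $\nu=\nu_{w,\xi}$.
\end{lem}

\begin{proof}
The valuation $\nu$ has a center on the variety $U$ of the previous proof. Suppose $h_j(w)<1$. Since $\nu(f_j)\geq1$, the generator $f_j$ has two terms of equal weight, and $\nu(z_j)\geq1-h_j(w)>0$. So the center of $\nu$ lies in $\{0\}\times Z'$, where $Z=\C^*\times Z'$ is one of the layers defined by these $f_j$. Choose $\xi\in\Xi\cap Z$. Then $(w,\xi)$ is admissible, and the assertions follow from Lemma~\ref{monomial}(2) and \eqref{crepant}.
\end{proof}

\begin{lem}\label{concave}
Let $0\neq f\in\J_\theta$, and let $(w,\xi)$ be admissible with $w$ rational and $\xi\in\Xi$. We can write $w=\sum_k\gamma_kw^{(k)}+\delta$, with $\gamma_k>0$, $\sum\gamma_k=1$, $\nu_{w^{(k)},\xi}\in V$ and $\delta\in\sigma$, so that
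\[
  \ell_f(\nu_{w,\xi})\geq\sum_k\gamma_k\,\ell_f(\nu_{w^{(k)},\xi}).
\]
The inequality is strict if $\delta\neq0$.
\end{lem}

\begin{proof}
Choose an optimal $B$ with $h_i(w)<1$ for $i\in B$. For every choice of $m_i\in\{a_i,b_i\}$, the points $(w',r')$ of $Q_\xi$ satisfy
\[
  r'\geq\sum_{i\in B}(1-\pair{w'}{m_i}).
\]
Let $G$ be the face on which all these inequalities are equalities. It contains $(w,\phi_\xi(w))$. If $(w',r')\in G$, then $w'\perp M_B$, $r'=\phi_\xi(w')$, and $B$ is optimal for $w'$. By Lemma~\ref{exchange}, $(w',\xi)$ is admissible. By Lemma~\ref{construct}, a single expansion of $f$ computes $\nu_{w',\xi}(f)$ at all rational points of $G$. At these points, then,
\begin{equation}\label{affine}
  \ell_f(\nu_{w',\xi})=\min_{f_{m,\alpha}\neq0}\Bigl(\pair{w'}{m+\theta}+\sum_{i\in B}(\alpha_i+1)(1-\pair{w'}{a_i})\Bigr).
\end{equation}

The polyhedron $Q_\xi$ contains no line. So $(w,\phi_\xi(w))$ is a convex combination of vertices of $G$ plus a recession direction of $G$. This gives the expression for $w$, with $\delta\in\sigma\cap M_B^\perp$. For $i\in B$ we have $\pair{w'}{a_i}\leq1$ on $G$ and $a_i\in\sigma^\vee$, so $\pair\delta{a_i}=0$. Take a pair $(m,\alpha)$ attaining the minimum in \eqref{affine} at $w$. It yields
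\[
  \ell_f(\nu_{w,\xi})\geq\sum_k\gamma_k\,\ell_f(\nu_{w^{(k)},\xi})+\pair\delta{m+\theta}.
\]
Modulo $M_B$, the vector $m$ is an exponent $m'$ of $f$, and $m'+\theta\in\interior\sigma^\vee$. Hence the last term is positive unless $\delta=0$.
\end{proof}

Combining the last two lemmas and their equality cases gives the following.

\begin{cor}\label{vertices}
Let $0\neq f\in\J_\theta$. Every member of $\Min(f)$ has the form $\nu_{w,\xi}$, where $w$ is a convex combination of vectors $w^{(k)}$ with $\nu_{w^{(k)},\xi}\in V\cap\Min(f)$. In particular $V$ meets $\Min(f)$. If all members of $V\cap\Min(f)$ have the same weight, then $\Min(f)\subseteq V$.\qed
\end{cor}

Next we find, for each member of $V$, a function that only this valuation detects. Monomials will not do, because different layers can carry valuations of the same weight. We separate the layers with a character sum.

\begin{lem}\label{witness}
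For each $\nu\in V$ there are an effective $\Delta_\theta$ and a nonzero $f\in\J_\theta$ such that $\Min(f)=\{\nu\}$.
\end{lem}

\begin{proof}
Write $\nu=\nu_{w,\xi}$, with $(w,\phi_\xi(w))$ a vertex of $Q_\xi$. Choose an optimal $B$ with $h_i(w)<1$ for $i\in B$, and let
\[
  \Pi=\Bigl\{\sum_{i\in B}(b_i+s_iu_i)\Bigm|0<s_i<1\Bigr\}\subseteq\sigma^\vee.
\]
Choose a rational $\theta_0\in\Pi$ such that no point of $\theta_0+M_B$ has an integral coordinate $s_i$. Put
\[
  \Lambda=\{m\in M_B\mid\theta_0+m\in\Pi\},\qquad f=\sum_{m\in\Lambda}\xi^{-m}x^m.
\]
If $B$ is empty, this means $\theta_0=0$ and $f=1$.

Let $\nu'=\nu_{w',\xi'}\in V$, and let $B'=\{i\in B\mid h_i(w')<1\}$. This is an independent subset of $S_{\xi'}$. Therefore
\begin{align*}
  \nu'(f)+\pair{w'}{\theta_0}&\geq\min_{m\in\Lambda}\pair{w'}{\theta_0+m}\geq\sum_{i\in B}h_i(w'),\\
  A_0(\nu')=\phi_{\xi'}(w')&\geq\sum_{i\in B'}(1-h_i(w'))\geq\sum_{i\in B}(1-h_i(w')).
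\end{align*}
Adding these, we obtain
\begin{equation}\label{bound}
  \nu'(f)+A_{\theta_0}(\nu')\geq|B|.
\end{equation}
Equality holds for $\nu'=\nu$, since the expansion of $f$ at $\xi$ is a power series in the $z_i$ with constant term $|\Lambda|$.

Suppose equality holds for $\nu'$. We claim that $\nu'(f)=0$, that $(w',\xi)$ is admissible, and that $\nu'=\nu_{w',\xi}$. Equality in the first line forces $w'\perp M_B$ and then $\nu'(f)=0$. Equality in the second makes $B'$ optimal for $(w',\xi')$. So the layer of $\nu'$ is
\[
  Z_{\nu'}=\{x\in T\mid x^m=(\xi')^m\text{ for all }m\in M_{B'}\}.
\]
In the expansion that computes $\nu'(f)$, the monomials in $x$ have weight zero and the $z_i$ have positive value. Hence $f$ does not vanish identically on $Z_{\nu'}$.

The character $\chi(m)=(\xi')^m\xi^{-m}$ of $M_{B'}$ factors through the finite group $H=M_{B'}/\sum_{i\in B'}\Z u_i$. Translation by $M_{B'}$ changes only the coordinates $s_i$ with $i\in B'$. Thus, for $m_1\in\Lambda$, we have $\Lambda\cap(m_1+M_{B'})=m_1+\Lambda'$, where $\Lambda'$ is a full set of representatives for $H$. The corresponding part of $f$ restricts on $Z_{\nu'}$ to
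\[
  \xi^{-m_1}x^{m_1}\sum_{m\in H}\chi(m).
\]
All of these parts vanish unless $\chi$ is trivial. So $\xi\in Z_{\nu'}$, and the claim follows from Lemma~\ref{construct}.

Choose a rational linear form whose minimum on $Q_\xi$ is attained only at $(w,\phi_\xi(w))$. It is positive on the nonzero vectors of the recession cone, which contains $\sigma\times\R_{\geq0}$. After scaling, it is therefore $(w',r')\mapsto r'+\pair{w'}{\theta_1}$ with $\theta_1\in\interior\sigma^\vee$. Let $\theta=(1-\varepsilon)\theta_0+\varepsilon\theta_1$ for a small rational $\varepsilon>0$. If equality holds in \eqref{bound}, the claim gives
\[
  \nu'(f)+A_\theta(\nu')=(1-\varepsilon)|B|+\varepsilon\bigl(\phi_\xi(w')+\pair{w'}{\theta_1}\bigr).
\]
Among such $\nu'$, this is smallest only when $w'=w$, that is, when $\nu'=\nu$. The remaining members of the finite set $V$ give larger values by continuity. So $\nu$ is the only minimizer of $\nu'(f)+A_\theta(\nu')$ on $V$.

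For $m\in\Lambda$ and small $\varepsilon$,
\[
  m+\theta=(1-\varepsilon)\Bigl(\theta_0+\frac m{1-\varepsilon}\Bigr)+\varepsilon\theta_1\in(1-\varepsilon)\Pi+\varepsilon\theta_1\subseteq\interior\sigma^\vee.
\]
Replace $(f,\theta)$ with $(x^pf,\theta-p)$, for a lattice point $p$ far inside $\sigma^\vee$. The numbers $\nu'(f)+A_\theta(\nu')$ do not change, $\Delta_\theta$ becomes effective, and $f\in\J_\theta$. Corollary~\ref{vertices} now gives $\Min(f)=\{\nu\}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) follows from \eqref{hit} and Corollary~\ref{vertices}, since $A_\theta(\nu_{w,\xi})=\pair w\theta+\phi_\xi(w)$.

For (2), valuations with $\nu(I)=0$ impose no condition on $\J_\theta$, and the others can be rescaled to lie in $\Val(I)$. Now apply \eqref{hit} and Lemma~\ref{witness}.

For (3), a contributing valuation lies in $V$ by Lemma~\ref{contribute}(c) and Corollary~\ref{vertices}. For $\nu\in V$, the associated graded ring of $\C[T]$ is $\C[M'][z]$. So $K_\nu/k_\nu$ is the extension of function fields given by $\Phi_\nu$, and Theorem~\ref{genus} applies.
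\end{proof}

For toric ideals, the formula takes the shape found in \cite{T1} for space curves. Recall that the term ideal $\tau$ is generated by the terms of the $f_i$. Powers with nonpositive exponent are the unit ideal.

\begin{cor}\label{toric}
Let $I\subseteq\C[x_1,\dots,x_n]$ be a binomial prime of height $c>0$ that contains no monomial, and let $V'=\{\nu_{w,\xi}\in V\mid w\neq0,\ \phi_\xi(w)>0\}$. Then
\[
  \J(I^\lambda)=I^{(\lfloor\lambda\rfloor-c+1)}\cap\J(\tau^\lambda)\cap\bigcap_{\nu_{w,\xi}\in V'}\{f\mid\nu_{w,\xi}(f)>\lambda-\pair w\one-\phi_\xi(w)\}.
\]
\end{cor}

\begin{proof}
The member of $V$ with $w=0$ is the order of vanishing along the variety of $I$, and it has $\phi_\xi(0)=c$. The vertices with $r=0$ are those of $\{w\geq0\mid h_i(w)\geq1\text{ for all }i\}$. They correspond to the facets $\pair w\cdot=1$ of the Newton polyhedron of $\tau$, and their conditions define $\J(\tau^\lambda)$ by \cite{Howald}.
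\end{proof}

The boundary in part (2) of the Main Theorem can be traded for a dilation of the exponents.

\begin{cor}
Let $I\subseteq\C[x_1,\dots,x_n]$ be as in the Main Theorem, and let $I^{[k]}$ be generated by the $f_i(x_1^k,\dots,x_n^k)$. For all large $k$, no condition can be omitted from the formula for the ordinary multiplier ideals of $I^{[k]}$.
\end{cor}

\begin{proof}
The valuations in that formula have the form $\nu_{w/k,\eta}$ with $\nu_{w,\eta^k}\in V$. Fix $\nu\in V$ and take $f,\theta$ from Lemma~\ref{witness}. Two properties persist under small changes of $\theta$: the valuation $\nu$ is the only minimizer of $\ell_f$ on $V$, and $m+\theta$ has positive entries for each exponent $m$ of $f$. So for large $k$ we may assume $k\theta\in\Z^n$. Then $g=x^{k\theta-\one}f(x_1^k,\dots,x_n^k)$ is a polynomial, and \eqref{nu} gives $\ell_g(\nu_{w/k,\eta})=\ell_f(\nu_{w,\eta^k})$. By Corollary~\ref{vertices}, $\Min(g)$ is the finite set of those $\nu_{w/k,\eta}$ with $\nu_{w,\eta^k}=\nu$. Each of them contributes, by Lemma~\ref{contribute}.
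\end{proof}

\section{The formula for monomial curves}

From here on we are in the ordinary case. Let $\bn=(n_1,n_2,n_3)$ be a primitive positive vector, and let $I$ be the ideal of $C=\{(t^{n_1},t^{n_2},t^{n_3})\}$. Assume that no $n_j$ lies in the semigroup generated by the other two. By Herzog~\cite{Herzog}, there are two possibilities for a minimal set of generators.
\begin{itemize}
\item[(i)] After permuting the variables, they are $x_1^a-x_2^b$ and $x_3^c-x_1^{r_1}x_2^{r_2}$, with $a,b\geq2$ coprime.
\item[(ii)] They are the three binomials $x_j^{e_j}-x_k^{r_{jk}}x_l^{r_{jl}}$, where $\{j,k,l\}=\{1,2,3\}$. All exponents are positive, $e_j=r_{kj}+r_{lj}$, and $e_j$ is the least positive integer with $e_jn_j\in\N n_k+\N n_l$.
\end{itemize}
Call these generators $f_1,f_2,\dots$, in order of their $\bn$-degrees $d_1\leq d_2\leq\cdots$. In case (ii) the degrees are distinct, since $e_jn_j=e_kn_k$ would give $(e_j-r_{kj})n_j=r_{kl}n_l$.

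The $u_i$ generate $\bn^\perp\cap\Z^3$, and in case (ii) they sum to zero. So any two of them form a basis of this lattice. Hence every layer contains $\xi=\one$. We take $\Xi=\{\one\}$ and drop $\xi$ from the notation.

Call a compact facet of the Newton polyhedron of $\tau$ \emph{special} if it contains both exponents $p,p'$ of one generator, exactly one exponent $q$ of a second, and no exponent of a third. Call it \emph{hollow} if, in addition, the triangle with vertices $0,p,p'$ has no interior point in the lattice $\Z^3/(\Q q\cap\Z^3)$.

We will use the following case of Khovanskii's formula~\cite{Kh}. The curve in $(\C^*)^2$ defined by a trinomial with noncollinear exponents has genus equal to the number of interior lattice points of its Newton triangle.

\begin{lem}\label{degree}
The valuation $\nu_{\bn/d_2}$ contributes.
\end{lem}

\begin{proof}
Write $\nu=\nu_{\bn/d_2}$. If $d_1=d_2$, we are in case (i) and $\Phi_\nu=(f_1,f_2)$. Each component of a general fiber dominates a curve $x_1^a-x_2^b=\text{const}$, of genus $(a-1)(b-1)/2>0$. So Theorem~\ref{genus} applies.

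Suppose $d_1<d_2$. Then $B=\{1\}$, the layer $Z$ is the torus with character lattice $\Z^3/\Z u_1$, and $\Phi_\nu=(x^{b_1}z_1,f_2)$ on $Z\times\A^1$. A general fiber is isomorphic to the curve $f_2=\text{const}$ in $Z$. The degree map $\Z^3/\Z u_1\to\Z$ is onto, with kernel $\Z u_2$. So the triangle $0,a_2,b_2$ has area $d_2/2$, and its sides have lattice lengths $1,\alpha,\beta$, where $\alpha$ and $\beta$ divide $d_2$. By Pick's theorem, the genus is $(d_2+1-\alpha-\beta)/2$.

If the genus is zero, then $\alpha$ or $\beta$ equals $d_2$. So an exponent $p$ of $f_2$ lies in $d_2\Z^3+\Z u_1$. The $2\times2$ minors of the matrix with rows $p$ and $u_1$ are then divisible by $d_2$, and they are not all zero.

We claim that $d_1<n_jn_k$ for $j\neq k$. If $n_j$ and $n_k$ have a common factor, this is clear, because $I$ contains a binomial whose degree is their least common multiple. Otherwise $\N n_j+\N n_k$ is a symmetric numerical semigroup that omits $n_l$, so it contains $n_jn_k-n_j-n_k-n_l$. Then some monomial divisible by $x_l$ has the same degree as $x_j^{n_k-1}$, which proves the claim.

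Thus the $k$-th entry of $u_1$ has absolute value at most $d_1/n_k<n_j$. A nonzero minor therefore has absolute value less than $p_jn_j+p_kn_k\leq d_2$. This is a contradiction, so the genus is positive.
\end{proof}

\begin{lem}\label{list}
Every member of $V$ is $\nu_{\bn/d_2}$, a multiple of a Rees valuation of $I$, or the monomial valuation of a special facet. The members that do not contribute are exactly those of the hollow facets.
\end{lem}

\begin{proof}
Let $\nu_w\in V$ with $w\neq\bn/d_2$. If $w=0$, we have the Rees valuation $\ord_C$. Otherwise the center of $\nu_w$ lies in $C\setminus T$, which is the origin, so all entries of $w$ are positive.

Suppose at least two of the $h_i(w)$ are less than one. Then $w=t\bn$ with $0<t<1/d_2$. In that range $\phi(t\bn)=2-t(d_1+d_2)$ is affine, so $w$ does not give a vertex.

Suppose exactly one $h_i(w)$ is less than one. Then $u_i$ and the exponents of weight one span $\R^3$. For otherwise we could move $w$ both ways in a direction orthogonal to them, with $\phi$ remaining affine. No $f_j$ has both exponents of weight one, as that would force $w=\bn/d_j$ and $d_j=d_2$. So there are three generators. Their initial forms are $x^{b_i}z_i$ and two monomials whose exponents are independent modulo $u_i$. Hence $\Phi_{\nu_w}$ is generically finite, and we have a Rees valuation.

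Suppose all $h_i(w)\geq1$. Then $w$ defines a compact facet of the Newton polyhedron of $\tau$, and the exponents on this facet span $\R^3$. Since $w\neq\bn/d_2$, at most one generator has both exponents on it. So either the facet is special, or there are three generators and all are represented on it. In the latter case two of the initial forms are monomials $x^q,x^{q'}$ with independent exponents, and the third has a term whose exponent is outside $\R q+\R q'$. Their Jacobian is nonzero, and again we have a Rees valuation.

For a special facet, $\Phi_{\nu_w}=(x^p-x^{p'},x^q)$ up to sign. The components of a general fiber are trinomial curves with Newton triangle $0,p,p'$, in a torus with character lattice $\Z^3/(\Q q\cap\Z^3)$. They have genus zero exactly when the facet is hollow. Theorem~\ref{genus} and Lemma~\ref{degree} finish the proof.
\end{proof}

\begin{thm}\label{space}
Let $N$ be obtained from $V$ by deleting the valuations of the hollow facets. Then
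\[
  \J(I^\lambda)=\bigcap_{\nu_w\in N}\{f\in R\mid\nu_w(f)>\lambda-\pair w\one-\phi(w)\}
\]
for all $\lambda>0$. Every subset of $\Val(I)$ that determines these ideals contains $N$.
\end{thm}

\begin{proof}
The members of $N$ contribute, which gives the second statement. For the first, suppose that $\Min(f)$ misses $N$. Then $V\cap\Min(f)$ consists of valuations of hollow facets. Let $\nu$ be one of them, let $f_i,f_j$ be the two generators represented on its facet, and put $g=ff_if_j$. Then
\[
  \Min(g)=\{\nu'\in\Min(f)\mid\nu'(f_i)=\nu'(f_j)=1\},
\]
and this set contains $\nu$. We will show that $\Min(g)\subseteq V$. Then $\nu$ contributes by Lemma~\ref{contribute}(d), contrary to Lemma~\ref{list}.

Let $\nu_w\in\Min(g)$, and write $w=\sum\gamma_kw^{(k)}$ as in Corollary~\ref{vertices}, with all $\gamma_k>0$. The $w^{(k)}$ define special facets. So every exponent of every generator has weight at least one for each $w^{(k)}$, and $\nu_w=\ord_w$. Some exponent $p$ of $f_i$ and some exponent $q$ of $f_j$ have weight one for $w$, hence for every $w^{(k)}$. Let $p'$ and $q'$ be the other exponents of $f_i$ and $f_j$. Each of our facets is spanned by $p,q,p'$ or by $p,q,q'$.

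Suppose both occur. The difference of their weight vectors vanishes on $p$ and $q$, and takes nonzero values of opposite signs on $p'$ and $q'$. Since $p$ and $q$ are independent, the cones spanned by $p,p'$ and by $q,q'$ meet only at the origin. On the other hand, by (i) and (ii), each cone meets the triangle $\{m\geq0\mid m_1+m_2+m_3=1\}$ in a segment joining a vertex to a point of the opposite side. Any two such segments intersect. So only one facet occurs, and $\nu_w\in V$.
\end{proof}

\begin{rmk}
The contributing valuations also suffice for the curves we excluded. If $n_3\in\N n_1+\N n_2$, an automorphism of $\A^3$ carries $I$ to $(x_1^{n_2}-x_2^{n_1},x_3)$. When $C$ is smooth, $\ord_C$ suffices. Otherwise $V$ has two members, of weights $(0,0,1)$ and $(1/n_2,1/n_1,1)$, and both contribute by part (3) of the Main Theorem.
\end{rmk}

\begin{ex}[three space curves]
For $\bn=(3,4,5)$ we have $I=(y^2-xz,x^3-yz,z^2-x^2y)$. The compact facets have weights $\frac12(1,1,1)$ and $\frac16(2,3,4)$. The second is special, with triangle $(0,0),(2,0),(0,1)$, so it is hollow. The formula in \cite{T1} therefore reduces to
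\[
  \J(I^\lambda)=I^{(\lfloor\lambda\rfloor-1)}\cap(x,y,z)^{\lfloor2\lambda\rfloor-2}\cap\{f\mid9\nu_{\bn/9}(f)\geq\lfloor9\lambda\rfloor-12\}.
\]

For $\bn=(4,5,6)$ we have $I=(y^2-xz,x^3-z^2)$. Both compact facets are hollow, so the term ideal drops out:
\[
  \J(I^\lambda)=I^{(\lfloor\lambda\rfloor-1)}\cap\{f\mid12\nu_{\bn/12}(f)\geq\lfloor12\lambda\rfloor-16\}.
\]

For $\bn=(5,6,7)$ we have $I=(y^2-xz,x^4-yz^2,z^3-x^3y)$. At $w=\frac13(1,1,1)$ we find $h_1=\frac23$ and $h_2=h_3=1$, and the exponents of $yz^2$ and $z^3$ are independent modulo $u_1$. So $3\nu_w$ is a nonmonomial Rees valuation. It is proportional to the second auxiliary valuation of \cite{T2}, which thus occurs and cannot be omitted.
\end{ex}

Theorem~\ref{space} does not extend to the next dimension.

\begin{thm}\label{four}
Let $I$ be the ideal of the curve $(t^{24},t^{30},t^{38},t^{39})$ in $\A^4$. The contributing valuations do not determine the ideals $\J(I^\lambda)$, and there is no smallest subset of $\Val(I)$ that does.
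\end{thm}

\begin{proof}
The ideal $I$ contains
\[
  f_1=x_4^2-x_1^2x_2,\qquad f_2=x_3^3-x_1x_2^3,\qquad f_3=x_2^4-x_1^5.
\]
The ring $R/(f_1,f_2,f_3)$ is free of rank $24$ over $\C[x_1]$. It maps onto $R/I$, which has the same rank, so $I=(f_1,f_2,f_3)$. Thus $u_1,u_2,u_3$ is a basis of a saturated lattice. We may take $\Xi=\{\one\}$, and $\phi=\sum_i\max(0,1-h_i)$.

As for space curves, a nonzero admissible $w$ has positive entries. It gives a vertex exactly when it is determined by the ties for the minimum in the three triples $(1,\pair w{a_i},\pair w{b_i})$. Each of $x_3$ and $x_4$ occurs in only one term, so at such a vertex
\[
  2w_4=\min(1,2w_1+w_2),\qquad3w_3=\min(1,w_1+3w_2).
\]
Admissibility for $f_3$ puts $(w_1,w_2)$ on the segment $5w_1=4w_2<1$ or in the quadrant $w_1\geq\frac15$, $w_2\geq\frac14$. The lines $2w_1+w_2=1$ and $w_1+3w_2=1$ miss the segment, and they cross outside the quadrant. So $(w_1,w_2)$ is the corner of the quadrant or one of the four points where these lines meet its sides. This gives the six members of $V$:
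\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
w&\phi(w)&\pair w\one+\phi(w)\\ \hline
(0,0,0,0)&3&3\\
(\frac15,\frac14,\frac{19}{60},\frac{13}{40})&\frac25&\frac{179}{120}\\
(\frac14,\frac14,\frac13,\frac38)&\frac14&\frac{35}{24}\\
(\frac38,\frac14,\frac13,\frac12)&0&\frac{35}{24}\\
(\frac15,\frac4{15},\frac13,\frac13)&\frac13&\frac{22}{15}\\
(\frac15,\frac35,\frac13,\frac12)&0&\frac{49}{30}
\end{array}
\]
Let $\nu$ and $\nu'$ be the third and fourth. The log canonical threshold is $\frac{35}{24}$, and $V\cap\Min(1)=\{\nu,\nu'\}$.

The layer of $\nu$ has coordinates $x_1$, $x_3$ and $y=x_4/x_1$, with $x_2=y^2$. We find
\[
  \Phi_\nu=(x_1^2y^2z_1,\ x_3^3-x_1y^6,\ y^8),\qquad\Phi_{\nu'}=(x_4^2-x_1^2x_2,\ x_3^3,\ x_2^4).
\]
The components of a general fiber of $\Phi_\nu$ are parametrized by $x_3$, and those of $\Phi_{\nu'}$ are open subsets of conics. All are rational curves, so neither $\nu$ nor $\nu'$ contributes. The contributing valuations therefore miss $\Min(1)$, and they do not determine the multiplier ideals.

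By Corollary~\ref{vertices} and Lemma~\ref{contribute}, $V\cap\Min(f)$ is never $\{\nu\}$ or $\{\nu'\}$. So each of $V\setminus\{\nu\}$ and $V\setminus\{\nu'\}$ determines the multiplier ideals, while their intersection does not.
\end{proof}

\end{document}
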